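\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\semi}{\mathsf{s}}
\newcommand{\nilp}{\mathsf{n}}
\newcommand{\mx}{\mathsf{x}}

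\begin{document}

\title[Flatness over the minimal sheet]{A short proof of flatness for matrix Hessenberg schemes over the minimal sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin and Precup showed that each matrix Hessenberg scheme over the minimal sheet of $\mathfrak{gl}_n(\C)$ degenerates flatly to a nilpotent one. We give a short proof of their theorem. One dimension count produces a regular sequence on a generic determinantal ring, and an elementary filtration carries the consequences to the family. No Gr\"obner bases or Schubert combinatorics are needed. The argument also gives the prime decomposition of the semisimple family, identifies its special fiber as a scheme, and determines which families are reduced.
\end{abstract}

\maketitle

\section{Introduction}

Hessenberg varieties \cite{DPS} are subvarieties of the flag variety that include Springer fibers, Peterson varieties, and permutohedral varieties. Fix $n\geq 2$ and write $[n]=\{1,\ldots,n\}$. A \emph{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(i)\geq i$ for all $i$. It is \emph{indecomposable} if $h(i)>i$ for all $i<n$. The Hessenberg variety of $h$ and a matrix $\mx\in\mathfrak{gl}_n(\C)$ consists of the complete flags $V_\bullet$ in $\C^n$ with $\mx V_i\subseteq V_{h(i)}$ for all $i$. Pulling its equations back to $GL_n(\C)$ and taking the closure in the space of all matrices gives the \emph{matrix Hessenberg scheme} $\cy_{\mx,h}$; see \cite{ITW,GP-ss}.

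It is natural to ask how these schemes vary with $\mx$. Over the regular matrices, Hessenberg varieties form a flat family and degenerate to regular nilpotent ones \cite{BC,ADGH,AFZ}. Goldin and Precup \cite{GP} attached to every matrix $\mx$ a \emph{sheet line} $\mx_t$, which stays in the sheet of $\mx$ and is nilpotent at $t=0$. They conjectured that the resulting family $\cy_{\mx_t,h}$ is always flat. The equality of dimensions predicted by this conjecture has since been proved by Harada, Precup, and Robichaux \cite{HPR}.

The main theorem of \cite{GP} settles the conjecture for the \emph{minimal sheet} $\fg_{(2,1^{n-2})}$, which consists of the sums of a scalar matrix and a matrix of rank one. Here the family need not be equidimensional, so miracle flatness is unavailable. The purpose of this paper is to give a short proof of that result \cite[Theorems 1 and 3.16]{GP}.

\begin{THM}\label{thm.main}
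Let $h:[n]\to[n]$ be a Hessenberg function, let $\mx\in\fg_{(2,1^{n-2})}$, and let $\mx_t$ be its sheet line.
\begin{enumerate}
\item The morphism $\cy_{\mx_t,h}\to\Spec\C[t]$ is flat.
\item Its scheme-theoretic fiber over each $a\neq0$ is isomorphic to $\cy_{\mx,h}$. Its fiber over $0$ is $\cy_{\mx_0,h}$, and $\mx_0$ lies in the minimal nilpotent orbit.
\item If $\mx$ is semisimple, then $\cy_{\mx_t,h}$ is reduced. Otherwise the family is constant, and it is reduced exactly when $h$ is indecomposable.
\end{enumerate}
\end{THM}

Reducedness is stated without a condition on $\mx$ in \cite[Theorem 1]{GP}, and is proved for the semisimple family in \cite[Theorem 6.2]{GP}. The distinction in (3) is necessary. In the excluded case, no choice of curve gives a reduced family (Remark~\ref{rem.sharp}).

The proof in \cite{GP}, the only one we know of, has three main steps. A Buchberger computation in an extra variable, followed by elimination, shows that certain ideals $\cp_i^t$ are $t$-saturated, from which their primality follows. A second Gr\"obner basis shows that certain products of ideals are radical. An induction on the corners of $h$ then writes the ideal of the family as the intersection of the $\cp_i^t$. We replace the first step by a count of parameters (Proposition~\ref{prop.regular}). We replace the other two by a lemma that holds in any commutative ring (Lemma~\ref{lem.filtration}). Beyond basic commutative algebra, the only input is the classical fact that the maximal minors of a generic matrix define a Cohen--Macaulay domain of the expected codimension.

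Several ingredients are borrowed. The generators in Lemma~\ref{lem.generators}, the ideals $\cp_i^t$, the substitution in Corollary~\ref{cor.prime}, and the formula for the decomposition come from \cite{GP-ss,GP}; we prove all that we use from those papers. Adjoining an initial segment of one row to a determinantal ideal is a device of Hochster and Eagon \cite{HE}. Lemma~\ref{lem.filtration} is a standard kind of filtration argument, and its intersection formula has the same shape as the decomposition of Ferrers ideals given by Corso and Nagel \cite[Theorem 2.1]{CN}.

Section~\ref{sec.background} introduces the ideals we need, and Section~\ref{sec.sheet} describes the family. The two lemmas mentioned above are proved in Section~\ref{sec.technical}. Section~\ref{sec.flat} deduces Theorem~\ref{thm.main}, except for the reducedness criterion for the constant family, which is in Section~\ref{sec.nilpotent}.

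\section{The matrix schemes}\label{sec.background}

Let $Z=(z_{ij})$ be an $n\times n$ matrix of variables, with columns $v_1,\ldots,v_n$ and determinant $d$. Write $\C[\bz]$ for the polynomial ring in these variables, and set $S:=\C[t,\bz]$. The standard basis of $\C^n$ is $e_1,\ldots,e_n$, and $E_{ij}$ denotes a matrix unit.

\subsection{Determinantal ideals}
We use two textbook results. The first goes back to Eagon and Northcott \cite{EN}; see \cite{HE} or \cite[(2.5), (2.8), (2.11)]{BV} for the full statement.

\begin{thm}\label{thm.minors}
Let $p\geq q\geq1$. In a polynomial ring over $\C$, the $q\times q$ minors of a $p\times q$ matrix of distinct variables generate a prime ideal of height $p-q+1$, and the quotient ring is Cohen--Macaulay.
\end{thm}

The second is \cite[Theorem 2.1.2]{BH}, applied at the homogeneous maximal ideal.

\begin{thm}\label{thm.CM}
Let $A$ be a finitely generated, positively graded Cohen--Macaulay $\C$-algebra, and let $f_1,\ldots,f_r\in A$ be homogeneous of positive degree. If $\dim A/\langle f_1,\ldots,f_r\rangle\leq\dim A-r$, then $f_1,\ldots,f_r$ is a regular sequence, in any order.
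\end{thm}

Let $\bar v_k$ denote the column $v_k$ with its top entry removed. For $j\in[n]$, let $\ck_j$ be the ideal generated by the $j\times j$ minors of the $(n-1)\times j$ matrix $[\,\bar v_1\ \cdots\ \bar v_j\,]$. We use the same symbol in $\C[\bz]$ and in $S$. Laplace expansion gives
\[
\ck_1\supseteq\ck_2\supseteq\cdots\supseteq\ck_n=0.
\]
By Theorem~\ref{thm.minors}, or trivially if $j=n$, the ideal $\ck_j$ is prime of height $n-j$ and has Cohen--Macaulay quotient.

\subsection{Matrix Hessenberg schemes}
Fix a Hessenberg function $h$ for the rest of the paper. Let $R$ be $\C$ or $\C[t]$, and let $\mx\in M_n(R)$. Define $\ci_{\mx,h}\subseteq R[\bz]$ to be the ideal generated by the minors of size $h(i)+1$ of the matrices
\begin{equation}\label{eqn.matrix}
[\,\mx v_1\ \cdots\ \mx v_i\ \ v_1\ \cdots\ v_{h(i)}\,],\qquad i\in[n].
\end{equation}

\begin{definition}
The \emph{matrix Hessenberg scheme} of $\mx$ and $h$ is
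\[
\cy_{\mx,h}:=\Spec R[\bz]/(\ci_{\mx,h}:d^\infty).
\]
\end{definition}

We call an ideal $\ci$ \emph{saturated} if $\ci=(\ci:d^\infty)$, that is, if $d$ is a nonzerodivisor modulo $\ci$.

\begin{rem}\label{rem.invariance}
Let $a\in\C^*$ and $c\in R$. Since $i\leq h(i)$, replacing $\mx$ by $a\mx+cI_n$ performs invertible column operations on \eqref{eqn.matrix}, and so leaves $\ci_{\mx,h}$ unchanged. For $g\in GL_n(\C)$, the substitution $Z\mapsto gZ$ carries $\ci_{g\mx g^{-1},h}$ onto $\ci_{\mx,h}$ and rescales $d$. Thus scaling, adding a scalar matrix, and conjugating preserve both the isomorphism class of $\cy_{\mx,h}$ and the property that $\ci_{\mx,h}$ is saturated.
\end{rem}

\section{The minimal sheet and its families}\label{sec.sheet}

By Jordan form, an element $\mx$ of the minimal sheet is conjugate either to $\diag(c_1,c_2,\ldots,c_2)$ with $c_1\neq c_2$, or to $cI_n+E_{n-1,n}$. Its \emph{sheet line} \cite[Definition 3.8]{GP} is, respectively,
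\begin{equation}\label{eqn.line}
\mx_t=t\diag(c_1,c_2,\ldots,c_2)+E_{1n}
\qquad\text{or}\qquad
\mx_t=tcI_n+E_{n-1,n}.
\end{equation}
Both lines lie in the minimal sheet. In both cases $\mx_0$ is nilpotent of rank one, so it lies in the minimal nilpotent orbit. The essential case is
\[
\semi:=E_{11},\qquad \nilp:=E_{1n},\qquad \semi_t:=t\semi+\nilp.
\]
Set $g_k:=tz_{1k}+z_{nk}$, so that $\semi_tv_k=g_ke_1$.

\begin{lemma}\label{lem.generators}
We have
\[
\ci_{\semi_t,h}=\sum_{i<n}g_i\,\ck_{h(i)},\qquad
\ci_{\semi,h}=\sum_{i<n}z_{1i}\,\ck_{h(i)},\qquad
\ci_{\nilp,h}=\sum_{i<n}z_{ni}\,\ck_{h(i)}.
\]
\end{lemma}

\begin{proof}
In each case $\mx v_k=f_ke_1$, where $f_k$ is $g_k$, $z_{1k}$, or $z_{nk}$. A nonzero minor of size $h(i)+1$ of \eqref{eqn.matrix} must use exactly one of the first $i$ columns, and must use the top row. These minors therefore generate $\langle f_1,\ldots,f_i\rangle\,\ck_{h(i)}$. Sum over $i$, noting that $\ck_{h(i)}\subseteq\ck_{h(k)}$ for $k\leq i$ and that $\ck_{h(n)}=0$.
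\end{proof}

\begin{rem}\label{rem.fiber}
Saturation need not commute with setting $t=0$, even in a flat family: the ideal $\langle d-t\rangle$ is saturated, while $\langle d\rangle$ is not. So the identification of the special fiber in \cite[Lemma 3.14]{GP} is not a formal consequence of the definitions. We verify it for the minimal sheet in Theorem~\ref{thm.family}. This is the reason that $d$ appears in the regular sequence below.
\end{rem}

\section{Two technical lemmas}\label{sec.technical}

\subsection{A regular sequence}
For $k\in[n]$, let $u_k$ be the permutation matrix with columns $e_2,\ldots,e_k,e_1,e_{k+1},\ldots,e_n$.

\begin{prop}\label{prop.regular}
For each $j\in[n]$, the elements $g_1,\ldots,g_{j-1},t,d$ form a regular sequence on $S/\ck_j$, in any order.
\end{prop}

\begin{proof}
Give the variables in the last row of $Z$ degree $2$, and give all other variables of $S$ degree $1$. Then $\ck_j$ and the $j+1$ listed elements are homogeneous. The ring $S/\ck_j$ is Cohen--Macaulay of dimension $n^2-n+j+1$. By Theorem~\ref{thm.CM}, it suffices to show that the common zero set, namely
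\[
W=\{Z\in M_n(\C)\mid z_{n1}=\cdots=z_{n,j-1}=d=0,\ \ \bar v_1,\ldots,\bar v_j\text{ are dependent}\},
\]
has dimension at most $n^2-n$.

Let $H\subset\C^{n-1}$ be the hyperplane on which the last coordinate vanishes. For $1\leq k\leq n-1$, set
\[
X_k:=\{Z\in M_n(\C)\mid \bar v_1,\ldots,\bar v_{k-1}\in H,\ \ \bar v_k\in\operatorname{span}(\bar v_1,\ldots,\bar v_{k-1})\}.
\]
These sets cover $W$. Indeed, given $Z\in W$, take the least $k\leq j$ such that $\bar v_1,\ldots,\bar v_k$ are dependent. Then $\bar v_1,\ldots,\bar v_{k-1}$ are independent vectors in $H$, so $k\leq n-1$ and $Z\in X_k$.

To produce a point of $X_k$, we choose the top row, then $k-1$ vectors in $H$, then $k-1$ coefficients for $\bar v_k$, and then $\bar v_{k+1},\ldots,\bar v_n$. So $X_k$ is the image of an affine space of dimension
\[
n+(k-1)(n-2)+(k-1)+(n-k)(n-1)=n^2-n+1.
\]
Its closure is therefore irreducible of dimension at most $n^2-n+1$. Since $k<n$, the set $X_k$ contains the invertible matrix $u_k$. Hence the locus $d=0$ in $\overline{X_k}$ has dimension at most $n^2-n$.
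\end{proof}

For $i\in[n]$, define
\begin{align*}
\cp_i^t&:=\langle g_1,\ldots,g_{i-1}\rangle+\ck_{h(i)}\subseteq S,\\
\cq_i&:=\langle z_{11},\ldots,z_{1,i-1}\rangle+\ck_{h(i)}\subseteq\C[\bz].
\end{align*}

\begin{cor}\label{cor.prime}
The following hold for each $i\in[n]$.
\begin{enumerate}
\item The sequence $t,d$ is regular on $S/\cp_i^t$.
\item The ideal $\cq_i$ is prime and contains neither $z_{1i}$ nor $d$.
\item The ideal $\cp_i^t$ is prime and contains neither $g_i$, nor $d$, nor any nonzero element of $\C[t]$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Proposition~\ref{prop.regular} with $j=h(i)\geq i$, using an order that begins $g_1,\ldots,g_{i-1},t,d$.

The ideal $\cq_i$ is prime because the generators of the prime ideal $\ck_{h(i)}$ do not involve the top row of $Z$. It vanishes at $u_i$, where $z_{1i}$ and $d$ do not. This proves (2).

After inverting $t$, the substitution $z_{1k}\mapsto t^{-1}(z_{1k}-z_{nk})$, for $k\in[n]$, is an automorphism. It fixes $t$ and each $\ck_j$, sends $g_k$ to $z_{1k}$, and sends $d$ to $t^{-1}d$. Together with (1), it gives
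\[
S/\cp_i^t\ \hookrightarrow\ (S/\cp_i^t)[t^{-1}]\ \cong\ (\C[\bz]/\cq_i)[t,t^{-1}].
\]
Thus (3) follows from (2).
\end{proof}

\subsection{A filtration}
The next lemma applies to ideals of the shape found in Lemma~\ref{lem.generators}.

\begin{lemma}\label{lem.filtration}
Let $A$ be a commutative ring with elements $f_1,\ldots,f_{n-1}$ and ideals $\cl_1\supseteq\cdots\supseteq\cl_n=0$. Set
\[
\ci:=\sum_{i<n}f_i\,\cl_i\qquad\text{and}\qquad\cp_i:=\langle f_1,\ldots,f_{i-1}\rangle+\cl_i.
\]
Suppose that $f_i$ is a nonzerodivisor modulo $\cp_i$ for each $i<n$. Then $\ci=\cp_1\cap\cdots\cap\cp_n$, and the module $A/\ci$ has a filtration with successive quotients $A/\cp_1,\ldots,A/\cp_n$.
\end{lemma}

\begin{proof}
Put $\cf_i:=\ci+\langle f_1,\ldots,f_{i-1}\rangle$, so that
\[
\ci=\cf_1\subseteq\cdots\subseteq\cf_n=\cp_n\subseteq A.
\]
Let $i<n$. We have $f_i\cp_i\subseteq\cf_i$ by definition, and $\cf_i\subseteq\cp_i$ because the $\cl_k$ decrease. An element of $\cf_{i+1}$ has the form $b+rf_i$ with $b\in\cf_i$. If it lies in $\cp_i$, then $rf_i\in\cp_i$, so $r\in\cp_i$, so $b+rf_i\in\cf_i$. Therefore
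\[
\cf_i=\cp_i\cap\cf_{i+1}.
\]
Iterating this identity gives the first claim. It also gives
\[
\cf_{i+1}/\cf_i\cong(\cf_{i+1}+\cp_i)/\cp_i=f_i\cdot(A/\cp_i)\cong A/\cp_i,
\]
which proves the second.
\end{proof}

\section{Flatness over the minimal sheet}\label{sec.flat}

We first treat the line $\semi_t$.

\begin{thm}\label{thm.family}
We have $\ci_{\semi_t,h}=\cp_1^t\cap\cdots\cap\cp_n^t$, and the ring $S/\ci_{\semi_t,h}$ is reduced and flat over $\C[t]$. The ideals $\ci_{\semi_t,h}$, $\ci_{\semi,h}$, and $\ci_{\nilp,h}$ are all saturated.
\end{thm}

\begin{proof}
By Lemma~\ref{lem.generators} and Corollary~\ref{cor.prime}(3), we may apply Lemma~\ref{lem.filtration} to $\ci_{\semi_t,h}$ with $f_i=g_i$ and $\cl_i=\ck_{h(i)}$. Thus $\ci_{\semi_t,h}$ is the intersection of the primes $\cp_i^t$. In particular it is radical, and any element outside all of these primes is a nonzerodivisor on $S/\ci_{\semi_t,h}$. This applies to $d$, so the ideal is saturated. It also applies to every nonzero element of $\C[t]$. So $S/\ci_{\semi_t,h}$ is torsion free, and hence flat, over the principal ideal domain $\C[t]$.

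In the same way, taking $f_i=z_{1i}$ and using Corollary~\ref{cor.prime}(2) shows that $\ci_{\semi,h}=\cq_1\cap\cdots\cap\cq_n$ is saturated.

Finally, $S/\ci_{\semi_t,h}$ has a filtration with quotients $S/\cp_i^t$, and $t,d$ is a regular sequence on each quotient by Corollary~\ref{cor.prime}(1). This property passes to extensions, because a short exact sequence of modules on which $t$ is injective remains exact modulo $t$. So $d$ is a nonzerodivisor on $S/(\ci_{\semi_t,h}+\langle t\rangle)=\C[\bz]/\ci_{\nilp,h}$.
\end{proof}

If $h(i)=h(i-1)$, then $\cp_{i-1}^t\subseteq\cp_i^t$, and $\cp_i^t$ may be dropped from the intersection. What remains is the decomposition over the corners of $h$ in \cite[Theorem 6.2]{GP}.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that $\mx$ is semisimple. By \eqref{eqn.line} we have $\mx_t=tc_2I_n+\semi_{(c_1-c_2)t}$. Using Remark~\ref{rem.invariance} and rescaling $t$, we may assume that $\mx=\semi$ and $\mx_t=\semi_t$. Theorem~\ref{thm.family} shows that $\cy_{\semi_t,h}=\Spec S/\ci_{\semi_t,h}$, and that this scheme is reduced and flat over $\C[t]$.

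Its fiber over $a\in\C$ is $\Spec\C[\bz]/\ci_{\semi_a,h}$. For $a=0$ this is $\cy_{\nilp,h}$, because $\ci_{\nilp,h}$ is saturated. For $a\neq0$, the matrix $\semi_a$ has rank one and trace $a$, so it is conjugate to $a\semi$. Since $\ci_{\semi,h}$ is saturated, Remark~\ref{rem.invariance} shows that the fiber is $\cy_{\semi_a,h}\cong\cy_{\semi,h}$.

Now suppose that $\mx$ is not semisimple, so that $\mx_t=tcI_n+\mx_0$ with $\mx_0$ conjugate to $\nilp$. Remark~\ref{rem.invariance} gives $S/\ci_{\mx_t,h}=(\C[\bz]/\ci_{\mx_0,h})[t]$, and $d$ is a nonzerodivisor on this ring. Hence
\[
\cy_{\mx_t,h}=\cy_{\mx_0,h}\times\Spec\C[t],\qquad\text{where}\quad\cy_{\mx_0,h}\cong\cy_{\mx,h}\cong\cy_{\nilp,h}.
\]
This constant family is flat and has the stated fibers. It is reduced if and only if $\cy_{\nilp,h}$ is, so Proposition~\ref{prop.nilpotent} below completes the proof of (3).
\end{proof}

\begin{example}
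Let $n=2$ and $h=(1,2)$. Then $\cp_1^t=\langle z_{21}\rangle$ and $\cp_2^t=\langle tz_{11}+z_{21}\rangle$, and the family is the reduced hypersurface $z_{21}(tz_{11}+z_{21})=0$. Its two components coincide over $t=0$, where $\ci_{\nilp,h}=\langle z_{21}^2\rangle$. The intersection formula fails after setting $t=0$, but the filtration survives, with both quotients isomorphic to $\C[\bz]/\langle z_{21}\rangle$.
\end{example}

\section{The nilpotent matrix Hessenberg scheme}\label{sec.nilpotent}

The same two lemmas decide when the special fiber is reduced. The result is \cite[Theorem 3]{GP}, and the nilpotent element used below is taken from the proof given there.

\begin{prop}\label{prop.nilpotent}
The scheme $\cy_{\nilp,h}$ is reduced exactly when $h$ is indecomposable.
\end{prop}

\begin{proof}
By Theorem~\ref{thm.family}, the ideal of $\cy_{\nilp,h}$ is $\ci_{\nilp,h}=\sum_{k<n}z_{nk}\,\ck_{h(k)}$.

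Suppose that $h$ is indecomposable, and set $\cp_i^0:=\langle z_{n1},\ldots,z_{n,i-1}\rangle+\ck_{h(i)}$ in $\C[\bz]$. For $i<n$ we have $i<h(i)$, so $t,g_1,\ldots,g_i$ is regular on $S/\ck_{h(i)}$ by Proposition~\ref{prop.regular}. Thus $z_{ni}$ is a nonzerodivisor modulo $\cp_i^0$, and Lemma~\ref{lem.filtration} gives $\ci_{\nilp,h}=\bigcap_i\cp_i^0$.

It remains to see that each $\cp_i^0$ is prime. This is clear if $h(i)=n$. Otherwise we may check it after inverting the nonzerodivisor $z_{ni}$. Use the last row of $[\,\bar v_1\ \cdots\ \bar v_{h(i)}\,]$ to clear the rest of column $i$. This shows that $\ck_{h(i)}$ is now generated by the maximal minors of the $(n-2)\times(h(i)-1)$ matrix with entries
\[
z_{k\ell}-z_{ki}z_{n\ell}/z_{ni},\qquad 2\leq k\leq n-1,\quad \ell\in[h(i)]\setminus\{i\}.
\]
These entries can replace the corresponding $z_{k\ell}$ as variables, leaving the last row of $Z$ unchanged. So $\cp_i^0$ is prime by Theorem~\ref{thm.minors}.

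Conversely, suppose that $h(i)=i$ for some $i<n$. Let $p$ be the minor of $Z$ on the last $i$ rows and first $i$ columns. It lies in both $\ck_i$ and $\langle z_{n1},\ldots,z_{ni}\rangle$, so $p^2\in\ci_{\nilp,h}$. Now set $z_{n1}=\cdots=z_{n,i-1}=0$ and use the standard grading. Then $p$ becomes a nonzero form of degree $i$, while every surviving generator of $\ci_{\nilp,h}$ has degree at least $i+1$. Hence $p\notin\ci_{\nilp,h}$.
\end{proof}

\begin{rem}\label{rem.sharp}
A reduced scheme of finite type over $\C[t]$ has reduced generic fiber. In characteristic zero that fiber is geometrically reduced, so all but finitely many closed fibers are reduced \cite[Th\'eor\`eme 9.7.7]{EGA}. If $\mx\in\fg_{(2,1^{n-2})}$ is not semisimple and $h$ is not indecomposable, then $\cy_{\mx,h}\cong\cy_{\nilp,h}$ is not reduced. It is therefore not the general fiber of any reduced family, and Theorem~\ref{thm.main}(3) cannot be improved.
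\end{rem}

\begin{thebibliography}{ADGH18}

\bibitem[ADGH18]{ADGH}
H.~Abe, L.~DeDieu, F.~Galetto, and M.~Harada,
Geometry of Hessenberg varieties with applications to Newton--Okounkov bodies,
\emph{Selecta Math. (N.S.)} 24 (2018), 2129--2163.

\bibitem[AFZ20]{AFZ}
H.~Abe, N.~Fujita, and H.~Zeng,
Geometry of regular Hessenberg varieties,
\emph{Transform. Groups} 25 (2020), 305--333.

\bibitem[BC18]{BC}
P.~Brosnan and T.~Y. Chow,
Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties,
\emph{Adv. Math.} 329 (2018), 955--1001.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay Rings}, revised edition,
Cambridge University Press, 1998.

\bibitem[BV88]{BV}
W.~Bruns and U.~Vetter,
\emph{Determinantal Rings},
Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[CN09]{CN}
A.~Corso and U.~Nagel,
Monomial and toric ideals associated to Ferrers graphs,
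\emph{Trans. Amer. Math. Soc.} 361 (2009), 1371--1395.

\bibitem[DPS92]{DPS}
F.~De~Mari, C.~Procesi, and M.~A. Shayman,
Hessenberg varieties,
\emph{Trans. Amer. Math. Soc.} 332 (1992), 529--534.

\bibitem[EN62]{EN}
J.~A. Eagon and D.~G. Northcott,
Ideals defined by matrices and a certain complex associated with them,
\emph{Proc. Roy. Soc. London Ser. A} 269 (1962), 188--204.

\bibitem[GP24]{GP-ss}
R.~Goldin and M.~Precup,
Minimal semisimple Hessenberg schemes,
arXiv:2408.07017.

\bibitem[GP25]{GP}
R.~Goldin and M.~Precup,
Matrix Hessenberg schemes over the minimal sheet,
arXiv:2501.02639.

\bibitem[Gro66]{EGA}
A.~Grothendieck,
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 28 (1966).

\bibitem[HPR26]{HPR}
M.~Harada, M.~Precup, and C.~Robichaux,
Dimensions of type $A$ Hessenberg varieties over a fixed sheet,
arXiv:2608.25205.

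\bibitem[HE71]{HE}
M.~Hochster and J.~A. Eagon,
Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci,
\emph{Amer. J. Math.} 93 (1971), 1020--1058.

\bibitem[ITW20]{ITW}
E.~Insko, J.~Tymoczko, and A.~Woo,
A formula for the cohomology and $K$-class of a regular Hessenberg variety,
\emph{J. Pure Appl. Algebra} 224 (2020), 106230.

\end{thebibliography}

\end{document}
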